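# On exceptional sequences of maximal length on varieties with algebraic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every smooth projective complex surface with $p_g=q=0$ acquires an exceptional sequence of maximal length after blowing up finitely many points and passing to a tower of projective bundles. In arbitrary dimension, a variety has this property if and only if its rational cohomology is algebraic and its Euler form is unimodular. The orthogonal to the sequence has vanishing Hochschild homology and carries exactly the numerically trivial part of the Grothendieck group. The main step is to show that any object $V$ of a smooth and proper category with $\chi(V,V)=1$ can be made exceptional by gluing on a phantom.

## 1. Introduction

Let $X$ be a smooth connected projective variety over $\mathbb C$. An exceptional sequence in $\mathrm D^b(X)$ has at most $\dim H^*(X,\mathbb Q)$ terms, and we say that it has *maximal length* if this bound is attained. Its orthogonal then has vanishing Hochschild homology. If the orthogonal is nonzero, it is called a *quasi-phantom* when its Grothendieck group is finite, and a *phantom* when that group is zero.

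A full exceptional sequence splits the rational Chow motive of $X$ into Lefschetz motives [MT]. Conversely, one would like to know whether such a splitting comes from the derived category. Böhning, Graf von Bothmer and Sosna [BBS] tested this on the classical Godeaux surface. They found a sequence of maximal length, and with it the first quasi-phantom and a counterexample to Kuznetsov's Nonvanishing Conjecture [Ku].

Sequences of maximal length were then found on other surfaces with $p_g=q=0$, including Burniat surfaces [AO], the Beauville surface [GS], Barlow surfaces [BBKS], some fake projective planes [GKMS] and some Dolgachev surfaces [CL]. Each construction needs a detailed knowledge of the geometry of the surface. No statement of this kind holds for all surfaces with $p_g=q=0$, because Vial [Vi] showed that Enriques surfaces and most Dolgachev surfaces have no sequence of maximal length.

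In this paper we prove a general existence theorem by allowing the two standard operations that only add copies of $\mathrm D^b(X)$ and exceptional objects. A *tower over $X$* is a variety obtained from $X$ by blowing up finitely many points and then forming finitely many successive projectivizations of vector bundles. It is stably birational to $X$.

**Theorem 7.2.** *Let $\dim X\ge2$ and $n=\dim H^*(X,\mathbb Q)$. The following are equivalent.*

1. *There are $v_1,\dots,v_n\in K_0(X)$ with $\det(\chi(v_i,v_j))=\pm1$.*
2. *Some tower $X'$ over $X$ has an exceptional sequence of maximal length.*

*If they hold, one can choose $X'$ with a semiorthogonal decomposition*
$$\mathrm D^b(X')=\langle\mathcal A_1,\dots,\mathcal A_r,E_1,\dots,E_l\rangle .$$
*Here the $E_i$ are exceptional and the $\mathcal A_j$ are all equivalent to one category $\mathcal A$. It satisfies $\mathrm{HH}_\bullet(\mathcal A)=0$, and $K_0(\mathcal A)$ is isomorphic to the group of numerically trivial classes in $K_0(X)$.*

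Condition (1) holds for **every surface with $p_g=q=0$**, for every uniruled threefold with $h^{p,q}=0$ for $p\ne q$, and for all products of these. For such a surface one gets $K_0(\mathcal A)\simeq H_1(X,\mathbb Z)$ under Bloch's conjecture (Corollary 7.3). Thus, up to stable birational equivalence, what happens on the Godeaux surface happens on all surfaces with $p_g=q=0$. The proof uses no classification, no information about curves on $X$, and no computer calculation.

The theorem does not say which surfaces have a sequence of maximal length themselves. It also leaves open the conjecture of Lin, Zhang and Zhang [LZZ] that a *full* exceptional sequence forces rational connectedness; see Remark 7.5.

The paper is organized as follows. Section 2 discusses condition (1). Section 3 recalls gluing and builds auxiliary phantoms from Krah's phantom on a rational surface [Kr]. Section 4 contains the main construction, in which a phantom cancels the unwanted self-extensions of an object. Section 5 iterates it after bringing the Euler form into standard shape. Section 6 constructs a tower whose derived category consists entirely of exceptional objects and copies of the resulting glued category. Section 7 proves the theorem.

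Several ideas are borrowed. The use of projective bundles to realize gluings is due to Orlov [Or2], and Lemma 6.2 is a slight refinement of one of his theorems. The plan of Section 4 was suggested by Efimov's work [Ef], where the vanishing of a class in $K_0$ allows a category to be built from finitely many cells and embedded into one with a full exceptional sequence. We also use Higman's linearization trick [Hi]. Elementary matrices were used to prescribe Euler forms in [Or3]. For other constructions of phantoms see [GO] and [LS].

## 2. The cohomology and K-theory of unimodular varieties

Let $K_0^{\rm nt}\subset K_0$ be the kernel of the Euler form $\chi$, and put $N=K_0/K_0^{\rm nt}$. The left and right kernels agree by Serre duality. We call $X$ *unimodular* if it satisfies condition (1).

**Proposition 2.1.** *Let $X$ be unimodular. Then $H^*(X,\mathbb Q)$ is spanned by algebraic classes and $\mathcal O_X$ is exceptional. The lattice $N(X)$ has rank $n=\dim H^*(X,\mathbb Q)$, and its Euler form has determinant $+1$.*

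*Proof.* By Riemann–Roch, $\chi$ factors through the Chern character. Hence the $\mathrm{ch}(v_i)$ are linearly independent and form a basis of $H^*(X,\mathbb Q)$. In particular $H^i(X,\mathcal O_X)=0$ for $i>0$, and $N(X)$ has rank $n$. The $v_i$ are a basis of $N(X)$ because their Gram matrix is invertible over $\mathbb Z$.

It remains to find the sign. Put $\chi_0(x,y)=\int x^\vee y$ on $H^*(X,\mathbb R)$, where $x^\vee=(-1)^px$ on $H^{2p}$. Multiplication by the Todd class is unipotent, so $\det\chi$ and $\det\chi_0$ have the same sign. An ample class $L$ defines a representation of $\mathrm{SL}_2(\mathbb R)$ on $H^*(X,\mathbb R)$. Its Weyl element $w$ has determinant $1$. For primitive $x\in H^{2p}$ and $m=\dim X-2p$ it acts by
$$w\Big(\frac{L^jx}{j!}\Big)=(-1)^j\frac{L^{m-j}x}{(m-j)!}.$$
By the Hodge–Riemann relations, $\chi_0(\,\cdot\,,w\,\cdot\,)$ is symmetric and positive definite. Hence $\det\chi_0>0$. ∎

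**Lemma 2.2.** *Suppose that the odd Betti numbers of $X$ vanish and that each $H^{2p}(X,\mathbb Z)/\mathrm{tors}$ is generated by classes of subvarieties. Then $X$ is unimodular.*

*Proof.* Choose a basis of each of these groups, and lift it to $K_0(X)$ using structure sheaves of subvarieties. The Euler pairing of lifts of codimensions $p$ and $p'$ is zero if $p+p'>\dim X$. It is $(-1)^p$ times the intersection number if $p+p'=\dim X$. By Poincaré duality the determinant is $\pm1$. ∎

The lemma applies to surfaces with $p_g=q=0$ by the Lefschetz theorem on $(1,1)$-classes. It applies to uniruled threefolds with $h^{p,q}=0$ for $p\neq q$, because uniruled threefolds satisfy the integral Hodge conjecture [Vo]. Products of unimodular varieties are unimodular by the Künneth formula.

## 3. Gluing and removable phantoms

From now on a *category* is a smooth and proper, pretriangulated, idempotent complete dg category over $\mathbb C$, and functors are given by dg bimodules. We use the following standard facts; see [TV], [KL], [Or2], [Ku].

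**(a)** A dg module over a smooth and proper dg algebra is perfect if and only if its total cohomology is finite-dimensional. Consequently every functor between categories has both adjoints, and every functor to $\mathrm D^b(\mathbb C)$ has the form $\mathrm{RHom}(u,-)$.

**(b)** A functor $G\colon\mathcal C\to\mathcal B$ defines a category $\langle\mathcal B,\mathcal C\rangle_G$, the *gluing*. It has semiorthogonal components $\mathcal B$ and $\mathcal C$, with
$$\mathrm{RHom}(c,b)=0,\qquad \mathrm{RHom}(b,c)=\mathrm{RHom}_{\mathcal B}(b,Gc).$$
Any category with these two components and this bimodule of morphisms is equivalent to the gluing. Shifting $G$ gives an equivalent gluing.

**(c)** By mutation, a component of a semiorthogonal decomposition can be moved past its neighbour. The moved component is replaced by an equivalent subcategory, and the neighbour is unchanged.

**(d)** The invariants $\mathrm{HH}_\bullet$, $K_0$, $K_0^{\rm nt}$ and $N$ are additive in semiorthogonal decompositions.

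**Definition 3.1.** A category $\mathcal P$ is *removable* if there is a category $\mathcal C$ with a full exceptional sequence, of length $m$ say, and a decomposition $\mathcal C=\langle\mathcal P,E_1,\dots,E_m\rangle$ with exceptional $E_i$.

A removable category has $K_0=0$. Krah [Kr] proved that the blow-up of $\mathbb P^2$ in ten general points has an exceptional sequence of length $13$ which is not full. This surface also has a full one of length $13$. So **nonzero removable categories exist**, and this is all that we use about Krah's example.

**Lemma 3.2.** *A gluing $\langle\mathcal P_1,\mathcal P_2\rangle_G$ of removable categories is removable.*

*Proof.* Let $\mathcal C_i\supset\mathcal P_i$ be as in the definition. Glue $\mathcal C_1$ and $\mathcal C_2$ along $\mathcal C_2\to\mathcal P_2\to\mathcal P_1\subset\mathcal C_1$, where the first functor is the projection. The result has a full exceptional sequence of length $m_1+m_2$. It also decomposes into $\mathcal P_1$, then $m_1$ exceptional objects, then $\mathcal P_2$, then $m_2$ exceptional objects. Move the first group of exceptional objects past $\mathcal P_2$. ∎

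For a finite-dimensional graded vector space $W$ put $[W]=\sum_i(\dim W^i)z^i$.

**Lemma 3.3.** *There is a removable category $\mathcal P$ with objects $u,h$ such that $[\mathrm{Ext}^*(u,h)]=1+z$.*

*Proof.* Take a removable $\mathcal P_0$ with an object $x\ne0$, and put $\omega=\mathrm{RHom}(x,-)$. Let $\mathcal P$ be the gluing of two copies of $\mathcal P_0$ along the bimodule $(a,b)\mapsto\mathrm{Hom}_{\mathbb C}(\omega a,\omega b)$. It is removable. There is a functor $\Omega\colon\mathcal P\to\mathrm D^b(\mathbb C)$ which equals $\omega$ on both copies and is tautological on morphisms between them.

Choose a projector of degree zero on $H^*(\omega x)$ with one-dimensional kernel. It defines a morphism from the first copy of $x$ to the second. A suitable shift $h$ of its cone has $[H^*\Omega(h)]=1+z$. Finally $\Omega\simeq\mathrm{RHom}(u,-)$ for some $u$, by (a). ∎

## 4. Making an object exceptional

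**Theorem 4.1.** *Let $V$ be an object of a category $\mathcal B$ with $\chi(V,V)=1$. There are a removable category $\Pi$, a functor $G\colon\Pi\to\mathcal B$, an object $p\in\Pi$ and a morphism $w\colon V\to p$ in $\langle\mathcal B,\Pi\rangle_G$ whose cone is exceptional.*

*Proof.* We construct $p$ so that its self-extensions, apart from the scalars, can be sent to arbitrarily prescribed morphisms in $\mathcal B$. Bars denote cohomology, $\mathrm{fib}(f)=\mathrm{Cone}(f)[-1]$, and the Koszul sign rule is understood.

**Step 1. The category $\Pi$ and the object $p$.** Take $\mathcal P,u,h$ as in Lemma 3.3. Choose a generator $g=u\oplus h\oplus g'$ of $\mathcal P$, and let $R$ be the opposite of its dg endomorphism algebra. Then $\mathcal P$ is the category of perfect left $R$-modules. Let $\varepsilon,\eta\in R$ be the idempotents of $u$ and $h$, and put $H=R\eta$. Then
$$[\varepsilon\bar H]=1+z,\qquad \mathrm{Ext}_R^*(H,H)=\mathrm{End}_{\bar R}(\bar H).$$
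Since $K_0(\mathcal P)=0$, both $\bar H$ and $\mathrm{End}_{\bar R}(\bar H)$ have Euler characteristic zero.

Let $Z_1=\mathrm{End}_{\mathbb C}(\bar H)$, and let $Z_2$ be a finite-dimensional graded space to be chosen in Step 2. Consider the $R$-bimodule
$$F=(R\otimes Z_1\otimes R)\oplus(R\varepsilon\otimes Z_2\otimes\varepsilon R)$$
and its tensor algebra $A=T_R(F)$. By the Künneth formula, $\bar A=T_{\bar R}(\bar F)$. Split the complex $H$ as the sum of $\bar H$ and a contractible complex. Make $H$ an $A$-module by letting $Z_1$ act tautologically and $Z_2$ act by zero. The action $\bar A\to\mathrm{End}_{\mathbb C}(\bar H)$, $f\mapsto f_H$, is surjective.

Let $\Pi$ be the gluing of two copies of $\mathcal P$ along the bimodule $R\oplus F$. It is removable by Lemma 3.2. Concretely, it is the derived category of data
$$(M_1,\ M_2,\ t\colon M_1\to M_2,\ a\colon F\otimes_RM_1\to M_2),$$
where the $M_i$ are dg $R$-modules with finite-dimensional cohomology. An $A$-module $M$ with finite-dimensional cohomology gives such a datum, with $M_1=M_2=M$ and $t=\mathrm{id}$. Let $p\in\Pi$ be the object given by $H$.

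The complex $\mathrm{RHom}(p,p)$ is the fibre of the map
$$\mathrm{RHom}_R(H,H)^{\oplus2}\to\mathrm{RHom}_R(H,H)\oplus\mathrm{RHom}_R(F\otimes_RH,H)$$
given by the commutators with $t$ and $a$. Since $t=\mathrm{id}$, one copy of $\mathrm{RHom}_R(H,H)$ cancels. The remaining map induces on cohomology the commutator map
$$\mathrm{ad}\colon\mathrm{End}_{\bar R}(\bar H)\to\mathrm{Der}:=\mathrm{Hom}(Z_1,\mathrm{End}_{\mathbb C}\bar H)\oplus\mathrm{Hom}(Z_2,\mathrm{End}_{\mathbb C}\,\varepsilon\bar H).$$
Here $\mathrm{Der}$ is the graded space of derivations $\bar A\to\mathrm{End}_{\mathbb C}(\bar H)$ vanishing on $\bar R$. The kernel of $\mathrm{ad}$ consists of the scalars. Writing $\mathrm{Out}$ for its cokernel, we get
$$\mathrm{Ext}^*(p,p)=\mathbb C\cdot\mathrm{id}\ \oplus\ \mathrm{Out}[-1].\tag{4.1}$$

A derivation $\delta$ of degree $d$ corresponds in (4.1) to an extension
$$0\to p[d]\to p_\delta\to p\to0.\tag{4.2}$$
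The object $p_\delta$ comes from the $R$-module $H\oplus H[d]$. The generators $Z_1,Z_2$ act on it by triangular matrices whose off-diagonal entries are cocycles representing the values of $\delta$.

**Step 2. Matching dimensions.** We claim that $Z_2$ and a finite-dimensional graded space $Q$ can be chosen so that
$$\mathrm{Out}\simeq\mathrm{Ext}^*(V,V\otimes Q)\quad\text{as graded spaces.}\tag{4.3}$$
By Step 1,
$$[\mathrm{Out}]=n_0+z^{-1}(1+z)^2\,[Z_2^*],$$
where $n_0$ is independent of $Z_2$ and $n_0(-1)=1$. Put $e=[\mathrm{Ext}^*(V,V)]$. The hypothesis says that $e\equiv1\pmod{1+z}$. Hence $e(2-e)\equiv1\pmod{(1+z)^2}$, and there are $\alpha,\beta\in\mathbb Z[z^{\pm1}]$ with
$$n_0+(1+z)^2\beta=e\alpha.$$
We may replace $(\alpha,\beta)$ by $(\alpha+(1+z)^2\gamma,\ \beta+e\gamma)$ for any $\gamma$. Both $e$ and $(1+z)^2$ have nonnegative coefficients and positive constant term, so we can make the coefficients of $\alpha$ and $\beta$ nonnegative. Taking $[Q]=\alpha$ and $[Z_2^*]=z\beta$ proves the claim.

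Choose a homogeneous basis $\rho_1,\dots,\rho_k$ of $\mathrm{Ext}^*(V,V\otimes Q)$. Choose derivations $\delta_1,\dots,\delta_k$ of the same degrees $d_1,\dots,d_k$ which map to a basis of $\mathrm{Out}$.

Setting $z=-1$ above gives $\alpha(-1)=1$. We can therefore write $[Q]-1=(1+z)([Q_2]-[Q_1])$ for graded spaces $Q_1,Q_2$ with $Q_1^0\ne0$. It follows that there are a graded space $J$ and isomorphisms
$$\varepsilon\bar H\otimes Q_1\simeq J\oplus\mathbb C,\qquad\varepsilon\bar H\otimes Q_2\simeq J\oplus Q.\tag{4.4}$$

**Step 3. Prescribing a value and its derivatives.** We claim that the map
$$\bar A\to\mathrm{End}_{\mathbb C}(\bar H)^{\oplus(k+1)},\qquad f\mapsto(f_H,\delta_1f,\dots,\delta_kf),\tag{4.5}$$
is surjective.

Let $I$ be the kernel of the surjection $f\mapsto f_H$. Inner derivations vanish on $I$, and every derivation restricts to a bimodule map on $I$. So evaluation gives a bimodule map $I\to\mathrm{End}_{\mathbb C}(\bar H)\otimes\mathrm{Out}^*$. Its image is a graded sub-bimodule over a matrix algebra. Hence it equals $\mathrm{End}_{\mathbb C}(\bar H)\otimes U$ for a graded subspace $U\subset\mathrm{Out}^*$.

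Suppose that the class of $\delta\in\mathrm{Der}$ is annihilated by $U$. Then $\delta$ vanishes on $I$ and descends to a derivation of $\mathrm{End}_{\mathbb C}(\bar H)$. Such a derivation is the commutator with an operator $\varphi$. Since $\delta$ vanishes on $\bar R$, the operator $\varphi$ is $\bar R$-linear. Thus $\delta$ is zero in $\mathrm{Out}$. It follows that $U=\mathrm{Out}^*$, which proves the claim.

By (4.5) we can choose an element of degree zero
$$\theta\in\mathrm{Ext}^*(V,V)\otimes\varepsilon\bar A\varepsilon\otimes\mathrm{Hom}(Q_1,Q_2)$$
with the following value and derivatives:
$$\theta_H=\begin{pmatrix}\mathrm{id}&0\\0&0\end{pmatrix},\qquad\delta_i\theta=\begin{pmatrix}0&0\\0&\rho_i\end{pmatrix}.\tag{4.6}$$
These are matrices of morphisms $(V\otimes J)\oplus V\to(V\otimes J)\oplus(V\otimes Q)$, with respect to (4.4).

**Step 4. The functor $G$.** For an $A$-module $M$, a cocycle representing $\theta$ gives a natural morphism
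$$\theta_M\colon V\otimes\varepsilon M\otimes Q_1\to V\otimes\varepsilon M\otimes Q_2 .$$
We extend the functor $M\mapsto\mathrm{fib}(\theta_M)$ to all of $\Pi$ by linearizing $\theta$.

We can represent $\theta$ by a matrix of finite sums of products of homogeneous cocycles in $\mathrm{RHom}(V,V)\otimes(R\oplus F)$. After inserting identities, this representative is a product $\theta_s\cdots\theta_1$ of matrices with entries of that kind. Thus there are functors $K_0,\dots,K_s$ on $R$-modules such that $\theta_j$ is a closed transformation $K_{j-1}\to K_j$ of degree zero on $A$-modules. Here
$$K_0(M)=V\otimes\varepsilon M\otimes Q_1,\qquad K_s(M)=V\otimes\varepsilon M\otimes Q_2,$$
and the other $K_j(M)$ are finite sums of shifts of $V\otimes M$.

For any datum $(M_1,M_2,t,a)$, the elements of $R\oplus F$ act from $M_1$ to $M_2$ through $t$ and $a$. So $\theta_j$ defines a map $K_{j-1}(M_1)\to K_j(M_2)$. Put
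$$G(M_1,M_2,t,a)=\mathrm{fib}\Big(\bigoplus_{j=0}^{s-1}K_j(M_1)\to\bigoplus_{j=1}^{s}K_j(M_2)\Big),$$
where the map is
$$(y_0,\dots,y_{s-1})\mapsto(\theta_1y_0-ty_1,\ \dots,\ \theta_{s-1}y_{s-2}-ty_{s-1},\ \theta_sy_{s-1}).$$
This is a dg functor preserving quasi-isomorphisms, and it defines $G\colon\Pi\to\mathcal B$. If the datum comes from an $A$-module $M$, then $t=\mathrm{id}$ and the middle terms cancel. So in that case $G(M)\simeq\mathrm{fib}(\theta_M)$, naturally in $M$.

By (4.6),
$$G(p)\simeq V\oplus(V\otimes Q)[-1].$$
Now apply $G$ to (4.2). The element $\theta$ acts on $p_{\delta_i}$ by a triangular matrix with off-diagonal entry $\delta_i\theta$. Hence $G$ sends the class of $\delta_i$, up to sign, to the composite
$$G(p)\to K_0(H)\xrightarrow{\ \delta_i\theta\ }K_s(H)[d_i]\to G(p)[d_i+1].$$
By (4.6), its only nonzero component is $\rho_i\colon V\to(V\otimes Q)[d_i]$.

**Step 5. The exceptional object.** Let $w\in\mathrm{Hom}(V,p)=\mathrm{Hom}_{\mathcal B}(V,Gp)$ be the inclusion of the first summand, and put $\widetilde V=\mathrm{fib}(w)$. Since $\mathrm{RHom}(p,V)=0$, the complex $\mathrm{RHom}(\widetilde V,\widetilde V)$ is the fibre of
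$$\mathrm{RHom}(V,V)\oplus\mathrm{RHom}(p,p)\to\mathrm{RHom}(V,Gp),\qquad(x,y)\mapsto wx-G(y)w.$$
By (4.1) and Step 4, on cohomology this is the map
$$\mathrm{Ext}^*(V,V)\oplus\mathbb C\oplus\mathrm{Out}[-1]\to\mathrm{Ext}^*(V,V)\oplus\mathrm{Ext}^*(V,V\otimes Q)[-1],$$
$$\Big(x,\ \lambda,\ \sum c_i\delta_i\Big)\mapsto\Big(x-\lambda\,\mathrm{id},\ \sum\pm c_i\rho_i\Big).$$
It is surjective, and its kernel is one-dimensional and lies in degree zero. Hence $\widetilde V$ is exceptional. ∎

## 5. Reduction of the Euler form

**Definition 5.1.** We write $\mathcal B\rightsquigarrow_g\mathcal B'$ if there are a category $\mathcal C$ with a full exceptional sequence, of length $m$ say, a functor $G\colon\mathcal C\to\mathcal B$, and a decomposition
$$\langle\mathcal B,\mathcal C\rangle_G=\langle\mathcal B',E_1,\dots,E_{m+g}\rangle$$
with exceptional $E_i$. Thus $g\in\mathbb Z$ is the net number of exceptional objects gained.

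**Lemma 5.2.**

1. *If $\mathcal B\rightsquigarrow_g\mathcal B'$ and $\mathcal B'\rightsquigarrow_{g'}\mathcal B''$, then $\mathcal B\rightsquigarrow_{g+g'}\mathcal B''$.*
2. *If $v\in N(\mathcal B)$ and $\chi(v,v)=1$, then $\mathcal B\rightsquigarrow_1\mathcal B'$ for some $\mathcal B'$ with $N(\mathcal B')$ isometric to $\{y\in N(\mathcal B):\chi(y,v)=0\}$.*

*Proof.* (1) Let $G'\colon\mathcal C'\to\mathcal B'$ give the second relation. Glue $\mathcal C'$ to $\langle\mathcal B,\mathcal C\rangle_G$ along $G'$ followed by the inclusion of $\mathcal B'$. The result is a gluing of $\mathcal B$ with $\langle\mathcal C,\mathcal C'\rangle$, and the latter has a full exceptional sequence. The result also equals $\langle\mathcal B',E_1,\dots,E_{m+g},\mathcal C'\rangle$. Move the $E_i$ past $\mathcal C'$, and then decompose $\langle\mathcal B',\mathcal C'\rangle_{G'}$.

(2) Represent $v$ by an object $V$ and apply Theorem 4.1. We get $\langle\mathcal B,\Pi\rangle_G=\langle\mathcal B',\widetilde V\rangle$. Since $K_0(\Pi)=0$, this category has numerical Grothendieck group $N(\mathcal B)$, and $\widetilde V$ has class $v$. The category $\mathcal B'$ is equivalent to the left orthogonal of $\widetilde V$, so $N(\mathcal B')$ is as stated.

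Write $\mathcal C=\langle\Pi,E_1,\dots,E_m\rangle$ as in Definition 3.1, and extend $G$ to $\mathcal C$ by projecting to $\Pi$. Then
$$\langle\mathcal B,\mathcal C\rangle_G=\langle\mathcal B',\widetilde V,E_1,\dots,E_m\rangle,$$
as required. ∎

**Proposition 5.3.** *Suppose that $N(\mathcal B)$ contains a lattice $\Lambda$ of rank $n$ on which $\chi$ has determinant $1$. Then $\mathcal B\rightsquigarrow_n\mathcal A$ for some $\mathcal A$.*

*Proof.* Let $M$ be a Gram matrix of $\Lambda$. Let $\tau(y)=y-\psi(y)v$ be a transvection of $\Lambda$, where $v\in\Lambda$ and $\psi\colon\Lambda\to\mathbb Z$ satisfy $\psi(v)=0$. We first show that $M$ can be replaced by $M\tau$ with net gain zero.

By unimodularity there is $u\in\Lambda$ with $\psi=\chi(-,u)$ on $\Lambda$. Glue one exceptional object to $\mathcal B$ along an object of class $u+v$, and call the result $\mathcal B_1$. Then $\mathcal B\rightsquigarrow_{-1}\mathcal B_1$. The class $e$ of the new object satisfies
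$$\chi(e,e)=1,\qquad\chi(e,y)=0,\qquad\chi(y,e)=\psi(y)+\chi(y,v)\qquad(y\in\Lambda).$$
For $y\in\Lambda$ put $\hat y=y-\psi(y)e$. Expanding gives
$$\chi(e-v,e-v)=1,\qquad\chi(\hat y,e-v)=0,\qquad\chi(\hat y,\hat y')=\chi(y,\tau y').$$
Apply Lemma 5.2 to $e-v$. We obtain $\mathcal B\rightsquigarrow_0\mathcal B_2$, where $N(\mathcal B_2)$ contains a lattice with Gram matrix $M\tau$.

Transvections generate $\mathrm{SL}_n(\mathbb Z)$. So we may assume that $M$ is the identity matrix. Now apply Lemma 5.2(2) to the $n$ basis vectors in turn. ∎

## 6. Towers of projective bundles

We use Orlov's decompositions for projective bundles and blow-ups [Or1]. For $\pi\colon\mathbb P(\mathcal W)\to T$ our convention is $\pi_*\mathcal O(1)=\mathcal W$. The symbol "exc" in a decomposition stands for an exceptional sequence. An iterated projective bundle over a point has a full exceptional sequence of line bundles beginning with $\mathcal O$.

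**Lemma 6.1.** *Let $T$ be smooth and projective, and let $K\in\mathrm D^b(T)$. For some $a\ge1$ there is a vector bundle on $T\times\mathbb P^a$ whose derived pushforward to $T$ is a shift of $K$.*

*Proof.* Represent a shift of $K$ by a complex of vector bundles $K^0\to\dots\to K^a$ with $a\geq1$. Consider the Koszul complex on $\mathbb P^a$, with the term $\Lambda^jH^0(\mathcal O(1))\otimes\mathcal O(-j)$ in degree $-j$. For $0\le i\le a$, let $C_i$ be its subcomplex of terms in degrees at least $-i$. Then $C_i\subset C_{i+1}$ and $C_i\simeq\Omega^i[i]$.

The sum $\bigoplus_iK^i\boxtimes C_i$ is a double subcomplex of $K^\bullet\boxtimes C_a$. The cohomology of its $i$th column is $K^i\boxtimes\Omega^i$, in total degree zero. So its total complex is quasi-isomorphic to a vector bundle. The row $j=0$ is $K^\bullet\boxtimes\mathcal O$. The other rows have zero pushforward, because $\mathcal O(-j)$ is acyclic for $1\le j\le a$. ∎

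The next lemma is essentially [Or2, Thm. 5.8]. We include a proof because we also need to know the orthogonal.

**Lemma 6.2.** *Let $\mathcal C$ have a full exceptional sequence. There is an iterated projective bundle $Y$ over a point with $\mathrm D^b(Y)=\langle\mathcal C,\mathrm{exc}\rangle$.*

*Proof.* We use induction on the length, starting with $\mathcal C=0$ and a point. Write $\mathcal C$ as the gluing of $\mathcal C'$ and one exceptional object along $K\in\mathcal C'$. By induction $\mathrm D^b(Y')=\langle\mathcal C',\mathrm{exc}\rangle$ for some $Y'$.

By Lemma 6.1 there is a bundle $\mathcal W$ on $T=Y'\times\mathbb P^a$ with pushforward $K[s]$. Adding copies of $\mathcal O_{\mathbb P^a}(-1)$, we may assume that its rank is at least two. Put $Y=\mathbb P(\mathcal W)$. The projective bundle formula gives
$$\mathrm D^b(Y)=\langle\mathcal C',\mathrm{exc},\mathcal O_Y(1),\mathrm{exc}\rangle.$$
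For $c\in\mathcal C'$ we have $\mathrm{RHom}(c,\mathcal O_Y(1))\simeq\mathrm{RHom}(c,K[s])$, naturally in $c$. Thus $\langle\mathcal C',\mathcal O_Y(1)\rangle\simeq\mathcal C$. Move the exceptional objects between these two components past $\mathcal O_Y(1)$. ∎

An embedding of the glued category is not enough for our purpose. A tower over $X$ contains many copies of $\mathrm D^b(X)$, and each needs its own copy of $\mathcal C$ with the correct gluing. The blown-up points supply these copies.

**Proposition 6.3.** *Suppose that $\dim X\ge2$ and that $\mathcal O_X$ is exceptional. Write $\mathrm D^b(X)=\langle\mathcal O_X,\mathcal B\rangle$. Let $\mathcal C$ have a full exceptional sequence, and let $G\colon\mathcal C\to\mathcal B$ be a functor. Then some tower over $X$ has a semiorthogonal decomposition into exceptional objects and copies of $\langle\mathcal B,\mathcal C\rangle_G$.*

*Proof.* **The variety.** Choose $Y_0$ with $\mathrm D^b(Y_0)=\langle\mathcal C,\mathrm{exc}\rangle$ by Lemma 6.2. The composite
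$$\mathrm D^b(Y_0)\to\mathcal C\xrightarrow{G}\mathcal B\subset\mathrm D^b(X)$$
has a Fourier–Mukai kernel $K\in\mathrm D^b(X\times Y_0)$ by [To]. Lemma 6.1 gives $Y=Y_0\times\mathbb P^a$ and a bundle $\mathcal W_0$ on $X\times Y$ whose pushforward to $X\times Y_0$ is $K[s]$. We regard $\mathcal C$ as a subcategory of $\mathrm D^b(Y)$ by pullback, so that again $\mathrm D^b(Y)=\langle\mathcal C,\mathrm{exc}\rangle$.

Let $L_1,\dots,L_m$ be a full exceptional sequence of line bundles on $Y$. Let $\sigma\colon X_1\to X$ be the blow-up of $m$ distinct points, with exceptional divisors $D_1,\dots,D_m$. On $T=X_1\times Y$ put
$$\mathcal W=\sigma^*\mathcal W_0\ \oplus\ \big((\mathcal O_{X_1}\oplus\mathcal M)\boxtimes\mathcal O_{\mathbb P^a}(-1)\big).$$
Since $\mathrm{Pic}(T)=\mathrm{Pic}(X_1)\oplus\mathrm{Pic}(Y)$, we can choose $\mathcal M\in\mathrm{Pic}(X_1)$ so that $\omega_T\otimes\det\mathcal W$ is pulled back from $Y$. Let $X'=\mathbb P(\mathcal W)$, and let $k\ge2$ be the rank of $\mathcal W$. Then $X'$ is a tower over $X$.

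**A decomposition into equal blocks.** By the blow-up formula, $\mathrm D^b(X_1)=\langle\mathcal S,\sigma^*\mathcal B\rangle$. Here $\mathcal S$ has a full exceptional sequence ending with the mutually orthogonal sheaves $\mathcal O_{D_i}(D_i)$, followed by $\mathcal O$. Mutate these sheaves past $\mathcal O$ using
$$0\to\mathcal O\to\mathcal O(D_i)\to\mathcal O_{D_i}(D_i)\to0.$$
This gives
$$\mathcal S=\langle\mathrm{exc},\mathcal O(D_m),\dots,\mathcal O(D_1)\rangle,\qquad R\sigma_*\mathcal O(D_i)=\mathcal O_X.$$

Put $\mathcal S_Y=\mathcal S\boxtimes\mathrm D^b(Y)$ and $\mathcal B_Y=\sigma^*\mathcal B\boxtimes\mathrm D^b(Y)$, and denote twists by $\mathcal O_{X'}(j)$ by $(j)$. Then
$$\mathrm D^b(X')=\langle\mathcal S_Y,\mathcal B_Y,\mathcal S_Y(1),\mathcal B_Y(1),\dots,\mathcal S_Y(k-1),\mathcal B_Y(k-1)\rangle.$$
Moving the first component to the end tensors it with $\omega_{X'}^{-1}$. By the choice of $\mathcal M$, this line bundle differs from $\mathcal O_{X'}(k)$ by a pullback from $Y$. So the component becomes $\mathcal S_Y(k)$, and
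$$\mathrm D^b(X')=\langle\mathcal T,\mathcal T(1),\dots,\mathcal T(k-1)\rangle,\qquad\mathcal T=\langle\mathcal B_Y,\mathcal S_Y(1)\rangle.$$
It suffices to decompose $\mathcal T$.

**The decomposition of one block.** Put
$$\mathcal B_i=\sigma^*\mathcal B\boxtimes L_i,\qquad\mathcal C_i=\big(\mathcal O(D_i)\boxtimes(\mathcal C\otimes L_i)\big)(1).$$
Since $\mathrm D^b(Y)=\langle\mathcal C\otimes L_i,\mathrm{exc}\rangle$ for each $i$, we have
$$\mathcal T=\langle\mathcal B_1,\dots,\mathcal B_m,\mathrm{exc},\mathcal C_m,\mathrm{exc},\dots,\mathcal C_1,\mathrm{exc}\rangle.\tag{6.1}$$

For $b\in\mathcal B$ and $c\in\mathcal C$, the morphisms between their images in $\mathcal B_i$ and $\mathcal C_i$ are
$$\begin{aligned}\mathrm{RHom}_T\big(\sigma^*b\boxtimes\mathcal O,\ (\mathcal O(D_i)\boxtimes c)\otimes\mathcal W\big)&\simeq\mathrm{RHom}_{X\times Y_0}\big(b\boxtimes\mathcal O,\ (\mathcal O\boxtimes c)\otimes K[s]\big)\\&\simeq\mathrm{RHom}_X(b,Gc[s]).\end{aligned}$$
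For the first isomorphism we push forward along $\mathbb P^a$, which kills the two extra summands of $\mathcal W$, and then along $\sigma$. Both isomorphisms come from adjunction and the projection formula, so they are isomorphisms of dg bimodules. Hence $\langle\mathcal B_i,\mathcal C_i\rangle\simeq\langle\mathcal B,\mathcal C\rangle_G$.

The pairs $(\mathcal B_i,\mathcal C_i)$ are nested in (6.1). For $i=m,m-1,\dots,1$ in turn, move everything lying between $\mathcal B_i$ and $\mathcal C_i$ to the right past $\mathcal C_i$, and then treat $\langle\mathcal B_i,\mathcal C_i\rangle$ as one component. This does not change $\mathcal B_j$ or $\mathcal C_j$ for $j\le i$. It replaces the components already formed by equivalent ones. After $m$ steps we have the required decomposition. ∎

## 7. The exceptional sequence of maximal length

We first prove a statement which does not require all the cohomology to be algebraic.

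**Theorem 7.1.** *Let $\dim X\ge2$ and $H^i(X,\mathcal O_X)=0$ for $i>0$. Let $\Lambda\subset N(X)$ be a lattice of rank $n$ which contains $[\mathcal O_X]$ and on which $\chi$ has determinant $1$. Then there is a tower $X'$ over $X$ with*
$$\mathrm D^b(X')=\langle\mathcal A_1,\dots,\mathcal A_r,E_1,\dots,E_l\rangle.$$
*Here the $E_i$ are exceptional, and each $\mathcal A_j$ is equivalent to a fixed category $\mathcal A$ with*
$$\dim\mathrm{HH}_\bullet(\mathcal A)=\dim H^*(X,\mathbb Q)-n,\qquad\operatorname{rk}N(\mathcal A)=\operatorname{rk}N(X)-n,\qquad K_0^{\rm nt}(\mathcal A)\simeq K_0^{\rm nt}(X).$$

*Proof.* Write $\mathrm D^b(X)=\langle\mathcal O_X,\mathcal B\rangle$. Then $\Lambda=\mathbb Z[\mathcal O_X]\oplus(\Lambda\cap N(\mathcal B))$, and the Gram matrix is block triangular. So the second summand has rank $n-1$ and determinant $1$.

By Proposition 5.3 there are a category $\mathcal C$ with a full exceptional sequence of length $m$ and a functor $G$ such that
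$$\langle\mathcal B,\mathcal C\rangle_G=\langle\mathcal A,E_1,\dots,E_{m+n-1}\rangle.$$
The three formulas follow from additivity and the Hochschild–Kostant–Rosenberg theorem. Now apply Proposition 6.3, decompose each copy of the gluing in this way, and move all exceptional objects to the right. ∎

**Theorem 7.2.** *Let $\dim X\geq2$. Some tower over $X$ has an exceptional sequence of maximal length if and only if $X$ is unimodular. In that case the tower and the sequence can be chosen so that the orthogonal decomposes into copies of one category $\mathcal A$ with*
$$\mathrm{HH}_\bullet(\mathcal A)=0,\qquad K_0(\mathcal A)\simeq K_0^{\rm nt}(X).$$

*Proof.* Let $X$ be unimodular. By Proposition 2.1 we can apply Theorem 7.1 with $\Lambda=N(X)$. Then $\mathrm{HH}_\bullet(\mathcal A)=0$, so $l=\dim H^*(X',\mathbb Q)$. The group $N(\mathcal A)$ is torsion-free of rank zero, hence zero. Therefore $K_0(\mathcal A)=K_0^{\rm nt}(\mathcal A)\simeq K_0^{\rm nt}(X)$.

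Conversely, let $f\colon X'\to X$ be a tower with a sequence of maximal length. Then $X'$ is unimodular. Its rational cohomology is algebraic and maps onto that of $X$ under $f_*$. Hence $N(X)$ has rank $\dim H^*(X,\mathbb Q)$.

Let $\varphi\colon N(X)\to\mathbb Z$ be linear. Since $X'$ is unimodular, $\varphi\circ f_*=\chi(-,y)$ for some $y\in N(X')$. Using $Rf_*\mathcal O_{X'}=\mathcal O_X$, we get
$$\varphi(x)=\varphi(f_*f^*x)=\chi(f^*x,y)=\chi(x,f_*y).$$
So $\chi$ is unimodular on $N(X)$. ∎

**Corollary 7.3.** *A smooth projective complex surface $X$ has a tower with an exceptional sequence of maximal length if and only if $p_g=q=0$. In that case the category $\mathcal A$ of Theorem 7.2 fits into an exact sequence*
$$0\to\mathrm{CH}_0(X)_{\deg0}\to K_0(\mathcal A)\to\mathrm{Pic}(X)_{\rm tors}\to0.$$
*If Bloch's conjecture holds for $X$, then $K_0(\mathcal A)\simeq H_1(X,\mathbb Z)$, and $\mathcal A$ is a quasi-phantom whenever this group is nonzero.*

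*Proof.* By Proposition 2.1 and Lemma 2.2, a surface is unimodular exactly when $p_g=q=0$. The filtration of $K_0(X)$ by codimension has graded pieces $\mathbb Z$, $\mathrm{Pic}(X)$ and $\mathrm{CH}_0(X)$; see [BBS, §2]. A class is numerically trivial exactly when its rank and Euler characteristic vanish and its determinant is torsion. Every torsion line bundle $L$ is the determinant of such a class, namely $[L]-[\mathcal O_X]$. This gives the exact sequence.

Bloch's conjecture says that the first term vanishes. The last term is $H^2(X,\mathbb Z)_{\rm tors}\simeq H_1(X,\mathbb Z)$. ∎

A proof of Bloch's conjecture for all surfaces with $p_g=0$ has been announced in [OAI]. The construction of the exceptional sequence does not depend on it.

**Remark 7.4.** After [BBS], a natural weak form of the Nonvanishing Conjecture is that an admissible subcategory of some $\mathrm D^b(X)$ with $\mathrm{HH}_\bullet=0$ has torsion Grothendieck group. By Theorem 7.2 this would imply that $\mathrm{CH}^*(X)_{\mathbb Q}\to H^*(X,\mathbb Q)$ is injective for every unimodular variety. So the weak form contains Bloch's conjecture for surfaces with $p_g=q=0$, together with its analogue for unimodular varieties of every dimension.

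**Remark 7.5.** If $K_0^{\rm nt}(X)=0$, as for a Barlow surface, then $\mathcal A$ is either zero or a phantom. The construction gives no way to make it zero. Doing so for a Barlow surface would disprove [LZZ, Conj. 1.10], because a tower over that surface is not rationally connected.
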